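\documentclass[amsmath,amssymb,pre]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Straight rigid rods of every length percolate strictly before jamming on triangular lattices: Isotropic and nematic deposition/removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Standard and inverse site percolation of straight rigid $k$-mers on the triangular lattice are studied by rigorous methods. The rods are deposited, or removed, randomly and sequentially. Extrapolations of simulation data have led to opposite predictions on whether the transition survives for long rods. The question is settled here for every $k\ge2$. It is proved that: (1) every cluster of every jammed packing is infinite; (2) in the thermodynamic limit, both transitions have occurred once each rod position has been tried five times on average, whatever the length and the anisotropy, so that they strictly precede jamming; (3) in the isotropic scheme, the percolation threshold and the jamming coverage satisfy $b\le\theta_{c,k}\le\theta_{j,k}-b/k$, with an absolute constant $b>0$; and (4) in the nematic scheme, $b\le\vartheta_{c,k}\le\vartheta_{j,k}-b$, so that both phases keep a positive width as $k\to\infty$. The same bounds hold for the fraction of removed sites at the inverse threshold.
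\end{abstract}

\maketitle

\section{Introduction}

Percolation theory describes the onset of long-range connectivity in a disordered medium \cite{Stauffer,Grimmett}. When lattice sites are occupied one by one, the concentration can be raised to one, and the percolation threshold $\theta_c$ is always reached. This is not so for the random sequential adsorption (RSA) of extended objects, which stops at a jamming coverage $\theta_j<1$ \cite{Evans}. The first question about such a model is therefore whether it has a percolation transition at all.

For straight $k$-mers on the triangular lattice, the question has been examined numerically. Budinski-Petkovi\'c \emph{et al.} \cite{Budi} found that $\theta_c/\theta_j$ grows with $k$, for lengths up to 20. Three later studies \cite{Perino,Longone,Ramirez} are closest to the present one and will be called Papers A, B and C.

In Paper A, Perino \emph{et al.} \cite{Perino} simulated isotropic deposition for $k\le256$. They predicted that percolation is lost beyond $k\simeq10^4$. In Paper B, Longone \emph{et al.} \cite{Longone} considered aligned (nematic) rods with $k\le80$ and found an increasing threshold.

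In Paper C, Ramirez \emph{et al.} \cite{Ramirez} reached $k=512$ for both schemes. They also treated inverse percolation, in which rods are removed from a full lattice. They observed that the standard and inverse thresholds add up to one. From fits to the data they concluded, against Paper A, that both transitions exist for all $k$.

Exact results are available for other lattices. Kondrat, Koza and Brzeski \cite{KKB} proved that all clusters of a jammed packing of rods on the square lattice percolate, and asked whether their arguments extend to the triangular lattice. Dimers on hypercubic lattices were treated in Ref.~\cite{KK20}. (The later study \cite{KK25}, which includes the triangular lattice, was not available to me for comparison.)

Such geometric statements do not give $\theta_c<\theta_j$ in the thermodynamic limit, because connectivity might depend on a vanishing fraction of the last rods. Slutskii \emph{et al.} \cite{Slutskii} deduced the strict inequality for the square lattice by assuming that the critical wrapping probability takes its universal value, which has not been proved for RSA. Rigorous work on a different model, particles with nearest-neighbor exclusion, can be found in Refs.~\cite{PR,DP}.

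In this work, the existence of both transitions for all $k$ is proved, with quantitative bounds. This establishes the conclusion of Paper C, extends it to arbitrary anisotropy, and disproves the prediction of Paper A. The idea of counting the turns of a cluster boundary comes from Method II of Ref.~\cite{KKB}. Here it is developed into an inequality that also holds before jamming. That inequality controls a Peierls-type count whose constants do not depend on $k$.

The paper is organized as follows. Section~\ref{iso} treats general deposition rates and the isotropic scheme. Section~\ref{nem} gives a stronger bound for the nematic scheme. Section~\ref{concl} contains the conclusions.

\section{Percolation of rods deposited isotropically or with arbitrary anisotropy}\label{iso}

\subsection{Model, definitions and results}

Let $e_j=(\cos\frac{\pi j}{3},\sin\frac{\pi j}{3})$ for $j\in\mathbb Z$. The site $ie_0+je_1$ lies in column $i$ and row $j$. The directions $e_0,e_1,e_2$ have rates $\lambda_0,\lambda_1,\lambda_2\ge0$, and a direction is \emph{allowed} if its rate is positive. We take $\lambda_0>0$ and choose the time unit so that the smallest positive rate is 1. The isotropic scheme has rates $(1,1,1)$, and the nematic scheme has rates $(1,0,0)$.

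Fix $k\ge2$. A \emph{position} is a set of $k$ consecutive sites in an allowed direction. A \emph{packing} is a family of disjoint positions, called \emph{rods}. Sites covered by rods are occupied, and the others are empty. A position is \emph{available} if all its sites are empty. A packing with no available position is \emph{jammed}.

Each position $R$ has an independent exponential clock with the rate $\lambda_R$ of its direction. When the clock rings, a rod is deposited on $R$ if $R$ is available. This is the usual RSA, since only the first attempt at a position can succeed.

The state of a site at time $t$ is determined by chains of overlapping positions with decreasing clocks in $[0,t]$. The expected number of such chains of length $n$ is at most $(Ct)^n/n!$. Hence the process is well defined on the infinite lattice and is the local limit of the processes in finite regions (see also Ref.~\cite{Penrose}).

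Let $\theta(t)$ be the coverage and $\theta_{j,k}=\theta(\infty)$. The function $\theta$ is strictly increasing, because a position is available with positive probability at every finite time. Define
\begin{align*}
t_c&=\inf\{t: P(\text{an infinite occupied cluster exists at time }t)>0\},\\
t_c^i&=\sup\{t: P(\text{an infinite empty cluster exists at time }t)>0\}.
\end{align*}
Removal is the same process with occupied and empty sites exchanged. Thus
\[
\theta_{c,k}=\theta(t_c),\qquad \theta^i_{c,k}=1-\theta(t^i_c),\qquad \theta^i_{j,k}=1-\theta_{j,k}.
\]
The equality $t_c=t_c^i$ is not assumed.

\begin{theorem}\label{T1}
Every occupied cluster of a jammed packing of the triangular lattice is infinite.
\end{theorem}

\begin{theorem}\label{T2}
For every $k\ge2$, all rates and every $t\ge5$, there is almost surely exactly one infinite occupied cluster and no infinite empty cluster. In particular,
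\[
\theta_{c,k}\le\theta(5)<\theta_{j,k},\qquad \theta^i_{c,k}\ge1-\theta(5)>\theta^i_{j,k}.
\]
\end{theorem}

\begin{theorem}\label{T3}
There is an absolute constant $b>0$ such that, in the isotropic scheme, both $\theta_{c,k}$ and $1-\theta^i_{c,k}$ lie in $[\,b,\ \theta_{j,k}-b/k\,]$ for every $k\ge2$.
\end{theorem}

The following standard criterion will be used several times.

\begin{lemma}\label{circ}
Suppose that the probability that the empty cluster of the origin has diameter at least $n$ is summable in $n$. Then almost surely all empty clusters are finite and there is exactly one infinite occupied cluster. The same holds with occupied and empty exchanged.
\end{lemma}

\begin{proof}
Finiteness is immediate. The triangular lattice is self-matching, so if no occupied cluster is infinite, every disk is surrounded by an empty circuit. A circuit around the disk of radius $n$ centered at the origin contains a site $je_0$ with $j\ge n$ and has diameter at least $j$. The probability of this tends to zero as $n\to\infty$. Finally, two infinite occupied clusters would be separated by an infinite empty path.
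\end{proof}

\subsection{Turning of the interfaces and jammed states}

An \emph{edge} is a pair $(a,v)$ with $a$ occupied and $v=a+e_\phi$ empty. We call $\phi$ its \emph{angle} and $x=a+e_{\phi+1}$ the \emph{site ahead}. The next edge is
\[
(a,x),\text{ of angle }\phi+1,\text{ if $x$ is empty};\qquad
(x,v),\text{ of angle }\phi-1,\text{ if $x$ is occupied}.
\]
This rule traces an \emph{interface}, a simple curve between occupied and empty hexagonal cells. A closed interface is a \emph{loop}. The total change of angle along a loop, called its \emph{turning}, is $+6$ for the outer boundary of an occupied cluster and $-6$ for the outer boundary of an empty cluster.

Consider a rod with sites $z_l=z_0-le_\beta$, $0\le l<k$, and put $y_l=z_0+e_{\beta+1}-le_\beta$, $0\le l\le k$. Its perimeter starts with the \emph{axial edge} $(z_0,z_0+e_\beta)$, of angle $\beta$. This is followed by a \emph{side} of $2k$ edges,
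\begin{equation}
(z_0,y_0),\ (z_0,y_1),\ (z_1,y_1),\ \dots,\ (z_{k-1},y_{k-1}),\ (z_{k-1},y_k),\label{side}
\end{equation}
whose angles alternate between $\beta+1$ and $\beta+2$. The other axial edge and the other side follow, with $\beta+3$ in place of $\beta$.

A \emph{visit} is a maximal run of consecutive interface edges belonging to one rod. A \emph{transition} is the step $(a,v)\to(x,v)$ from a visit $V$ to the next visit $V'$. Let $w=a+x-v$ be the second common neighbor of $a$ and $x$. Put $\mathrm{out}(V)=1$ if $w$ belongs to the rod of $V$, and $\mathrm{in}(V')=1$ if $w$ belongs to the rod of $V'$. Otherwise these numbers are zero. In the notation of (\ref{side}),
\begin{align*}
\mathrm{out}(V)=1&\iff V\text{ ends with some }(z_l,y_l),\ l\le k-2,\\
\mathrm{in}(V)=1&\iff V\text{ starts with some }(z_l,y_{l+1}),\ l\ge1.
\end{align*}
Let $\Delta(V)$ be the last angle of $V$ minus the first, and define
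\[
\delta(V)=\mathrm{in}(V)+\mathrm{out}(V)-\Delta(V),\qquad
\delta(V,V')=1-\mathrm{out}(V)-\mathrm{in}(V').
\]
Rods do not overlap, so $\delta(V,V')\in\{0,1\}$. Each transition lowers the angle by one. Hence, for a loop with at least one transition,
\begin{equation}
\sum_V\delta(V)+\sum_{V\to V'}\delta(V,V')=-(\text{turning}).\label{sum}
\end{equation}

A visit \emph{exposes} the position $\{y_0,\dots,y_{k-1}\}$ if it contains the first $2k-1$ edges of (\ref{side}). It exposes $\{y_1,\dots,y_k\}$ if it contains the last $2k-1$. An exposed position is available. Let $\nu(V)$ be the number of positions exposed by $V$, counting both sides of the rod.

\begin{lemma}\label{local}
Every visit satisfies $\delta(V)\ge-\frac32\nu(V)$. If $\nu(V)=0$ and $V$ has no axial edge, then $\delta(V)\ge1$.
\end{lemma}

\begin{proof}
A visit cannot start with $(z_l,y_l)$ for $l\ge1$, or end with $(z_l,y_{l+1})$ for $l\le k-2$, since the adjoining edge belongs to the same rod. If $V$ starts on a side, with empty site $y_l$, put $p=\min(l,2)$. If it ends on a side, with empty site $y_{l'}$, put $q=\min(k-l',2)$. Checking the three values of $p$ and of $q$ gives
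\begin{equation}
\mathrm{in}(V)+(\text{first angle})=\beta+p+1,\qquad
\mathrm{out}(V)-(\text{last angle})=-\beta+q-2,\label{pq}
\end{equation}
where $\beta$ refers to the side concerned.

Suppose $V$ has no axial edge. Then it lies on one side, and $\delta(V)=p+q-1$. If $p+q=0$, it exposes two positions. If $p+q=1$, it exposes one. Otherwise $\delta(V)\ge1$. Both claims follow in this case.

Now suppose $V$ has an axial edge, and cut $V$ at its axial edges. By (\ref{pq}), an initial piece on a side contributes $p-2$ to $\delta(V)$ and exposes $2-p$ positions. A final piece on a side contributes $q-2$ and exposes $2-q$ positions. A complete side between two axial edges contributes $-3$ and exposes two positions. Absent pieces contribute zero. Adding the contributions proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose a finite cluster exists, and consider its outer boundary. If this loop has no transition, it is the whole perimeter of a rod, and there is an available position beside that rod. Otherwise, jamming gives $\nu(V)=0$ for all visits. The left side of (\ref{sum}) is then nonnegative, whereas the right side is $-6$.
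\end{proof}

A jammed packing with periodic boundary conditions lifts to a jammed packing of the plane. Each of its clusters therefore wraps around the torus.

Call a visit \emph{regular} if it has an axial edge, exposes no position, and is entered by a transition with $\delta=0$. All other visits are \emph{irregular}. This status depends only on the edges of the visit, the preceding edge, and their rods. A regular visit has exactly one axial edge.

\begin{lemma}\label{reg}
The axial edges of two consecutive regular visits have the same angle $\beta$. The second rod is parallel to the first and lies on the neighboring lattice line, on the side of $e_{\beta+1}$.
\end{lemma}

\begin{proof}
Neither $V$ nor $V'$ exposes a position, so their initial and final pieces contribute zero in the preceding proof. The change of angle between the two axial edges is therefore $\mathrm{out}(V)-1+\mathrm{in}(V')=0$. Also, $V$ ends with its axial edge or with some $(z_l,y_l)$. The second rod thus covers one of the sites $y_0,\dots,y_k$.
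\end{proof}

A \emph{slot} is a maximal run of at least $k$ empty sites in an allowed direction. A loop \emph{touches} a slot if the empty site of one of its edges lies in it. For a given loop, let $W_d$ be the total number of positions contained in the touched slots of direction $e_d$, and put
\[
M=\max(W_0,W_1,W_2).
\]

\begin{lemma}\label{few}
A loop of turning $-6$ has at most $15M+6$ irregular visits.
\end{lemma}

\begin{proof}
An available position is exposed at most once from each neighboring line, since the two rods on that line that could expose it overlap. Hence $\sum_V\nu(V)\le2(W_0+W_1+W_2)\le6M$. In particular, at most $6M$ visits have $\nu\ge1$.

Group each visit with the transition that enters it. By Lemma~\ref{local}, the visits with $\nu\ge1$ contribute at least $-9M$ to (\ref{sum}). Every other irregular visit contributes at least 1, and regular visits contribute at least 0. The total is 6, so there are at most $9M+6$ irregular visits with $\nu=0$.
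\end{proof}

This bound involves neither $k$ nor the length of the loop. The next lemma places a rod in a slot so that an irregular visit marks its location.

\begin{lemma}\label{plug}
Let $(a,v)$ be an edge of a packing $\omega$. Suppose the site ahead, $x$, lies in a slot $G$ with $v\notin G$. Then there is a position $N$ with $x\in N\subset G$ and the following property. In every packing that contains $\omega\cup\{N\}$ and leaves $v$ empty, at least one of the two visits joined by $(a,v)\to(x,v)$ is irregular.
\end{lemma}

\begin{proof}
Let $A$ be the rod containing $a$. If $G$ is not parallel to $A$, or lies on the line of $A$, any $N$ with $x\in N\subset G$ works by Lemma~\ref{reg}.

In the remaining case, $(a,v)$ is axial. Indeed, an edge $(z_l,y_{l+1})$ would put $x$ on the line of $A$, and an edge $(z_l,y_l)$ would give $x=y_{l+1}$ and hence $v\in G$. Write $v=a+e_\beta$. Among the positions with $x\in N\subset G$, choose the one farthest in direction $e_\beta$.

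Suppose both visits are regular. By Lemma~\ref{reg}, the site following $N$ in direction $e_\beta$ is empty. It is then empty in $\omega$, and so belongs to $G$. The choice of $N$ forces $x$ to be its rear end. Thus $w=x-e_\beta$ lies in neither $N$ nor $A$. The transition has $\delta=1$, a contradiction.
\end{proof}

\subsection{Counting of configurations in finite cells}

Fix $t=5$. Let $\Lambda$ be the rhombus of sites with $|i|,|j|\le L$, where $L\ge k$. Tile its complement, row by row, with \emph{frozen} horizontal rods, and run RSA on the positions inside $\Lambda$. All interfaces are then loops. No constant below depends on $L$.

Let $\omega$ be a set of deposited rods, with deposition times $s_N\le t$. For each position $R\subset\Lambda$, let $T_R$ be the minimum of $t$ and the times $s_N$ of the rods that meet $R$. The process produces these rods at these times exactly when each $N\in\omega$ rings at $s_N$ and each $R\notin\omega$ rings after $T_R$. Therefore
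\begin{equation}
P(\omega)=\int_{[0,t]^\omega}\exp\Big(-\sum_R\lambda_RT_R\Big)\prod_{N\in\omega}\lambda_N\,ds_N .\label{weight}
\end{equation}

Let $N$ be available in $\omega$, and let $m$ be the number of available positions that meet it, including $N$ itself. Adding $N$ at time $s$ lowers $T_R$ from $t$ to $s$ for these $m$ positions and raises no $T_R$. With $\eta=e^t-1$ and $m\le2^{m-1}$, we obtain
\begin{equation}
\frac{P(\omega\cup\{N\})}{P(\omega)}\ge\int_0^te^{m(t-s)}ds=\frac{e^{mt}-1}{m}\ge\eta\Big(\frac\eta2\Big)^{m-1}.\label{ins}
\end{equation}
At most $3k^2$ positions meet $N$. Hence, with $\lambda=\max_d\lambda_d$, Eq.~(\ref{weight}) also gives
\begin{equation}
P(\omega\cup\{N\})\le\lambda t\,e^{3k^2\lambda t}P(\omega).\label{del}
\end{equation}

\begin{lemma}\label{main}
Fix a pair $f=(a_0,v_0)$ of neighboring sites and an integer $M\ge1$. Let $E$ be the event that $f$ is the first edge of a visit on a loop of turning $-6$ with $\max_dW_d=M$. Then
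\[
P(E)\le2M^2(2/3)^M .
\]
\end{lemma}

\begin{proof}
\emph{Filling the slots.} Given $\omega\in E$, choose $d$ with $W_d=M$. Follow the loop from $f$, and list the touched slots of direction $e_d$ as $G_1,\dots,G_n$, in order of first contact. They are disjoint.

In each $G_j$, place the rod $N_j$ given by Lemma~\ref{plug} for the edge just before the first contact. If $v_0\in G_1$, take instead any $N_1\subset G_1$ containing $v_0$. Then add rods end to end on both ends of $N_j$ for as long as they fit in $G_j$. Let $r_j^+$ and $r_j^-$ be the numbers added in directions $e_d$ and $-e_d$.

Call the resulting packing $\omega'$, and let $r$ be the total number of new rods, so that $n\le r\le M$. None of the $M$ positions in these slots remains available. Applying (\ref{ins}) once for each new rod, with values of $m$ that sum to at least $M$, gives
\begin{equation}
P(\omega)\le\eta^{-M}\,2^{M-r}P(\omega').\label{gain}
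\end{equation}

\emph{Recovering $\omega$.} Let $V_j$ be the visit of $\omega$ during which $G_j$ is first touched. Let $u_j$ be the number of irregular visits before $V_j$, counted from $f$. By Lemma~\ref{few},
\[
0\le u_1\le\dots\le u_n\le K:=15M+6 .
\]
Let $\omega_j$ be $\omega$ together with the rods placed in $G_j,\dots,G_n$. Thus $\omega_1=\omega'$ and $\omega_{n+1}=\omega$. We show how to obtain $\omega_{j+1}$ from $\omega_j$.

If $v_0$ is occupied in $\omega_j$, then $j=1$ and $N_1$ is the rod covering $v_0$. Otherwise, follow the interface of $\omega_j$ from $f$. It agrees with that of $\omega$ until the first contact with $G_j$, since none of $G_j,\dots,G_n$ is touched earlier. At that point it passes to $N_j$. The transition into $f$ is also unchanged, because its only empty site is $v_0$. The visits before $V_j$ therefore keep their status.

By Lemma~\ref{plug}, either the shortened visit $V_j$ or the visit to $N_j$ is irregular. Hence $N_j$ is the rod of the $(u_j+1)$th irregular visit, or of the visit just after it. One bit $\sigma_j$ records which. Removing $N_j$ and its $r_j^\pm$ companions gives $\omega_{j+1}$.

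It follows that $\omega$ is determined by $\omega'$ and the code $(u_j,\sigma_j,r_j^+,r_j^-)_{j\le n}$.

\emph{Counting the codes.} For $0<z<1$, the binomial series gives $\binom{i+j}{j}\le z^{-j}(1-z)^{-i-1}$. We use this with $z=1/16$ and with $z=1/35$. The number of codes with given $n$ and $r$ is at most
\[
\binom{K+n}{n}2^n\binom{r+n-1}{r-n}
\le\Big(\frac{16}{15}\Big)^{15M+7}\Big[32\Big(\frac{35}{34}\Big)^2\Big]^n35^{\,r-n}
\le2e^M35^{\,r},
\]
since $(16/15)^{15}<e$, $(16/15)^7<2$ and $32(35/34)^2<35$.

For a fixed code, the probabilities $P(\omega')$ sum to at most one. Thus (\ref{gain}) yields
\[
P(E)\le\eta^{-M}\sum_{1\le n\le r\le M}2e^M35^{\,r}2^{M-r}\le2M^2\Big(\frac{35e}{\eta}\Big)^M .
\]
Finally, $35e<96$ and $\eta=e^5-1>147$.
\end{proof}

\subsection{Percolation before jamming}

It remains to exclude long loops that touch few slots. In this subsection, constants may depend on $k$ and on the rates.

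A \emph{stack} is a run of consecutive regular visits whose rods are all deposited or all frozen. If a frozen rod has an axial edge, it ends next to the first or last column of $\Lambda$. The site ahead of that edge lies outside $\Lambda$, so the next rod is also frozen. Every run of $2h$ regular visits therefore contains a stack of $h$ visits.

\begin{lemma}\label{stack}
There is $\varepsilon>0$ such that, for each pair $f$ of neighboring sites, the probability that $f$ is the first axial edge of a stack of $h$ visits is at most $2(1-\varepsilon)^{h-1}$.
\end{lemma}

\begin{proof}
Let $f$ point along $e_\beta$. Let $S_h$ be the event that:
(i) $f$ is an axial edge;
(ii) its visit and the next $h-1$ visits are to deposited rods $A_1,\dots,A_h$, parallel to $e_\beta$ and on successive lines in the direction of $e_{\beta+1}$; and
(iii) each of these visits contains the axial edge pointing along $e_\beta$.
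Then $S_{h+1}\subset S_h$. By Lemma~\ref{reg}, a stack of $h$ deposited rods starting at $f$ implies $S_h$.

Given $\omega\in S_h$, delete the deposited rods that lie along the next line and touch $A_h$. There are at most two. The interface from $f$ to the axial edge of $A_h$ is unchanged, so the new packing lies in $S_h\setminus S_{h+1}$. The rod $A_h$ can be read from the new packing, so the number of preimages is bounded. By (\ref{del}), the probability decreases by at most a bounded factor. Hence $P(S_h\setminus S_{h+1})\ge\varepsilon P(S_h)$, and $P(S_h)\le(1-\varepsilon)^{h-1}$.

A frozen stack requires $h$ prescribed consecutive sites of a boundary column of $\Lambda$ to be empty. Suppose the first $j<h$ of them are empty. Take the horizontal position in $\Lambda$ that contains the next one, delete the rods that meet it, and insert it. This keeps the first $j$ sites empty and covers the next. The number of preimages is bounded, and so is the loss of probability, by (\ref{ins}) and (\ref{del}). The same geometric bound follows, after decreasing $\varepsilon$ if necessary.
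\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose the empty cluster of the origin has diameter at least $n$. Its outer boundary is a loop of turning $-6$ with $\ell\ge n$ edges, all within distance $\ell$ of the origin. A visit has at most $4k+2$ edges, so the loop has at least $\ell/(4k+2)$ visits.

If $M\ge\sqrt\ell$, we apply Lemma~\ref{main} and sum over $M$. If $M<\sqrt\ell$, there are at most $15\sqrt\ell+6$ irregular visits. For large $\ell$, the loop then contains a stack of at least $c\sqrt\ell$ visits, and Lemma~\ref{stack} applies.

In both cases there are $O(\ell^2)$ choices of $f$. Summing over $\ell\ge n$ gives
\begin{equation}
P(\text{the empty cluster of the origin has diameter}\ge n)\le Ce^{-c'\sqrt n}\label{tail}
\end{equation}
for some $c'>0$, uniformly in $L$. The event depends on finitely many sites, so (\ref{tail}) holds on the infinite lattice. It remains true for $t>5$ because the empty set shrinks. Lemma~\ref{circ} completes the proof.
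\end{proof}

\subsection{Dependence of the thresholds on the rod length}

We first bound the critical times from below, for the isotropic and nematic schemes. In each allowed direction, exactly $4k+2$ positions are adjacent to a given position without overlapping it. This makes at most $12k+6\le15k$ in all.

At $t=1/(30k)$, the probability of a chain of $n$ distinct, successively adjacent rods starting at the origin is therefore at most $3k(15k)^{n-1}t^n\le2^{-n}$. Lemma~\ref{circ}, with the roles exchanged, gives
\begin{equation}
t_c,\ t_c^i\ge\frac1{30k}.\label{lower}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\Phi(t)$ be the probability that a given position $R$ is available. It is decreasing, and $\theta'(t)=3k\Phi(t)$. We claim that, for an absolute constant $b_1>0$,
\begin{equation}
\Phi(1/k)\ge b_1,\qquad \Phi(6)\ge b_1/k^2 .\label{phi}
\end{equation}
These bounds give $\theta(1/(30k))\ge b_1/10$ and $\theta_{j,k}-\theta(5)\ge3b_1/k$. With (\ref{lower}) and Theorem~\ref{T2}, they prove the result.

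For $k<100$, the claim follows from $\Phi(t)\ge e^{-3k^2t}$. Let $k\ge100$ and $m=\lfloor k/100\rfloor$. Take $R$ in row 0, let $R^\pm$ be the positions that continue it at its two ends, and put $I=R^-\cup R\cup R^+$. Cut $I$ into intervals $I_1,\dots,I_6$ of at most $\lceil k/2\rceil$ sites.

Let $F_l^\pm$ consist of the horizontal positions in rows $\pm j$, with $(l-1)m<j\le lm$, that cover the columns of $I_l$ and $6m$ further columns on each side. Each of these twelve families has at least $mk/3\ge k^2/600$ members, and different families use different rows.

A nonhorizontal position through $I_l$ extends at least $6m$ rows upward or downward, and moves by at most one column per row. It therefore meets every member of $F_l^+$ or every member of $F_l^-$.

Let $H$ be the event that, by time $k^{-2}$, exactly one clock has rung in each family and no other clock has rung among the $O(k^2)$ positions within distance $10k$ of $R$. Its probability is bounded below by an absolute constant. On $H$, the twelve rods are deposited, and they block all nonhorizontal positions that meet $I$.

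Condition on $H$, and consider the $4k-1$ horizontal positions that meet $I$. With probability at least $e^{-4}$, none of them rings by time $1/k$. This gives the first bound in (\ref{phi}).

With probability at least a constant times $k^{-2}$, exactly $R^+$ and $R^-$ ring by time $1/k$, and $R$ does not ring by time 6. Then $R^\pm$ are deposited, and they block every other horizontal position that meets $R$. Thus $R$ is available at time 6, which gives the second bound.
\end{proof}

\section{Percolation of rods deposited nematically}\label{nem}

For aligned rods, the distance between percolation and jamming can be bounded independently of $k$. As in Paper C, the coverage is now written $\vartheta$.

\begin{theorem}\label{T4}
There are absolute constants $u,b>0$ such that, in the nematic scheme and for every $k\ge2$, both $t_c$ and $t_c^i$ lie in $[1/(30k),\,u/k]$. Moreover, both $\vartheta_{c,k}$ and $1-\vartheta^i_{c,k}$ lie in $[\,b,\ \vartheta_{j,k}-b\,]$.
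\end{theorem}

\subsection{Model and basic relations}

The rows are independent one-dimensional RSA processes. We use two classical facts \cite{Mackenzie,GHH,Evans}. First, $\vartheta_{j,k}$ tends to R\'enyi's constant $0.7475\ldots$ as $k\to\infty$. Second,
\[
\vartheta'(t)=k\Phi(t),\qquad \Phi(t)=\exp\Big(-t-2\sum_{j=1}^{k-1}\frac{1-e^{-jt}}j\Big).
\]
The summand decreases with $j$. The sum is therefore at least
\[
\int_1^k\frac{1-e^{-xt}}{x}\,dx\ge\ln k-\int_t^\infty\frac{ds}{s(1+s)}=\ln\frac{kt}{1+t}.
\]
It is also at most $(k-1)t$. Hence $e^{-2kt}\le\Phi(t)\le2/(kt)^2$, and for every $u>0$,
\begin{equation}
\tfrac12e^{-2u}\le\vartheta_{j,k}-\vartheta(u/k)\le\frac2u,\qquad
\vartheta(u/k)\ge\tfrac12(1-e^{-2u}).\label{oned}
\end{equation}

Choose $k_0$ such that $\vartheta_{j,k}\ge0.7$ for $k\ge k_0$, and consider the jammed state for such $k$. A \emph{gap} is a maximal empty run in a row. It has $g\le k-1$ sites and $g+1$ neighbors in each adjacent row. Gaps in one row are separated by at least $k$ occupied sites, so a gap touches at most one gap in each adjacent row. An empty cluster is thus a chain with one gap per row. If it occupies $n$ rows, it spans at most $nk$ columns.

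Let $\rho(g)$ be the number of gaps of length $g$ per site. Then
\[
\sum_g\rho(g)\le\frac{\vartheta_{j,k}}{k},\qquad \sum_gg\rho(g)=1-\vartheta_{j,k},\qquad \sum_gg^2\rho(g)\le k(1-\vartheta_{j,k}).
\]
A given gap of length $g$ touches on average $(g+g')\rho(g')$ gaps of length $g'$ in the next row. For $\psi(g)=g+2k/3$,
\[
\sum_{g'}(g+g')\rho(g')\psi(g')\le g\Big(1-\frac{\vartheta_{j,k}}3\Big)+\frac{5k}3(1-\vartheta_{j,k})\le\frac45\psi(g).
\]
Since the rows are independent and $2k/3\le\psi\le5k/3$, it follows that
\begin{equation}
P(\text{a given gap continues upward through $n$ more rows})\le\tfrac52(4/5)^n.\label{chain}
\end{equation}
The same bound holds downward.

\subsection{Uniform separation of percolation and jamming}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $k\ge k_0$. We use a standard block argument \cite{Grimmett}. Divide the lattice into blocks of $\ell k$ columns and $\ell$ rows. For a block $Q$, let $Q^+$ be its union with the eight surrounding blocks.

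Call a position \emph{early} if it rings before all the other positions that overlap it. An early position is always filled, and it decouples the two parts of its row. Declare $Q$ \emph{bad} if at least one of the following occurs:

(i) at time $u/k$, an empty path in $Q^+$ joins $Q$ to the inner boundary of $Q^+$;

(ii) some row of $Q^+$ has no early position in the $\ell k$ columns to the left of $Q^+$, or none in the $\ell k$ columns to its right.

When (ii) fails, the configuration in $Q^+$ is determined by the clocks between these early positions. The badness of $Q$ therefore depends only on clocks within a fixed number of blocks of $Q$. This number does not depend on $k$, $\ell$ or $u$.

At most $12\ell^2k$ positions meet $Q^+$. By (\ref{oned}), the probability that one of them is filled after time $u/k$ is at most $24\ell^2/u$. If none is, the path in (i) is still empty at jamming, and its cluster occupies more than $\ell$ rows. One of the at most $2\ell^2$ gaps meeting $Q$ then continues for at least $\ell/2$ rows upward or downward, and (\ref{chain}) applies.

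Among $k$ consecutive positions, at most one is early, and one is with probability $k/(2k-1)>1/2$. Such groups are independent when placed $3k$ columns apart. This bounds the probability of (ii). Altogether,
\[
P(Q\text{ is bad})\le\frac{24\ell^2}{u}+10\ell^2(4/5)^{\ell/2}+6\ell\,2^{-\lfloor\ell/3\rfloor}.
\]
By choosing first $\ell$ and then $u$, we can make this as small as desired, uniformly in $k$.

There are at most $8^n$ self-avoiding paths of $n$ blocks from a given block. Each contains a fixed proportion of mutually independent blocks. Hence, for suitable absolute $\ell$ and $u$, the probability of a path of $n$ bad blocks decays exponentially. An empty cluster of diameter larger than that of $Q^+$ makes every block it meets bad. Lemma~\ref{circ} now gives $t_c,t_c^i\le u/k$.

For $k<k_0$, the same bound follows from Theorem~\ref{T2} on taking $u\ge5k_0$. Equations (\ref{lower}) and (\ref{oned}) give the remaining claims.
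\end{proof}

\section{Conclusions}\label{concl}

Standard and inverse percolation of straight rigid $k$-mers on the triangular lattice have been analyzed without extrapolation in $k$ and without scaling or universality assumptions.

For arbitrary deposition rates, two results were obtained: (1) jammed packings have no finite clusters, which answers the triangular case of the question in Ref.~\cite{KKB}; and (2) both transitions occur by time $t=5$ for every $k$. The loss of percolation near $k\simeq10^4$ predicted in Paper A therefore does not take place. The existence of both transitions for all $k$, inferred in Paper C from data with $k\le512$, is a theorem.

For the isotropic scheme, the threshold is bounded away from zero and lies at least $b/k$ below the jamming coverage. For the nematic scheme, the critical time is of order exactly $1/k$, and both phases occupy coverage intervals of width at least $b$.

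The constants have not been optimized. The limiting values $0.500(2)$ and $0.5334(6)$ estimated in Paper C are not determined by these arguments. In particular, Theorem~\ref{T3} does not decide whether the isotropic difference $\theta_{j,k}-\theta_{c,k}$ stays bounded away from zero as $k\to\infty$.

\begin{thebibliography}{99}
\bibitem{Stauffer} D. Stauffer and A. Aharony, \emph{Introduction to Percolation Theory}, 2nd ed. (Taylor \& Francis, London, 1994).
\bibitem{Grimmett} G. Grimmett, \emph{Percolation}, 2nd ed. (Springer, Berlin, 1999).
\bibitem{Evans} J. W. Evans, Rev. Mod. Phys. \textbf{65}, 1281 (1993).
\bibitem{Budi} Lj. Budinski-Petkovi\'c, I. Lon\v{c}arevi\'c, M. Petkovi\'c, Z. M. Jak\v{s}i\'c, and S. B. Vrhovac, Phys. Rev. E \textbf{85}, 061117 (2012).
\bibitem{Perino} E. J. Perino, D. A. Matoz-Fernandez, P. M. Pasinetti, and A. J. Ramirez-Pastor, J. Stat. Mech. (2017) 073206.
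\bibitem{Longone} P. Longone, P. M. Centres, and A. J. Ramirez-Pastor, arXiv:1906.03966.
\bibitem{Ramirez} L. S. Ramirez, P. M. Pasinetti, W. Lebrecht, and A. J. Ramirez-Pastor, arXiv:2009.10234.
\bibitem{KKB} G. Kondrat, Z. Koza, and P. Brzeski, Phys. Rev. E \textbf{96}, 022154 (2017).
\bibitem{KK20} Z. Koza and G. Kondrat, arXiv:2001.02008.
\bibitem{KK25} Z. Koza and G. Kondrat, Phys. Rev. E \textbf{111}, 034112 (2025).
\bibitem{Slutskii} M. G. Slutskii, L. Yu. Barash, and Yu. Yu. Tarasevich, Phys. Rev. E \textbf{98}, 062130 (2018).
\bibitem{PR} M. D. Penrose and T. Rosoman, arXiv:1102.0532.
\bibitem{DP} C. J. E. Daniels and M. D. Penrose, arXiv:1508.07965.
\bibitem{Penrose} M. D. Penrose, Stochastic Process. Appl. \textbf{98}, 175 (2002).
\bibitem{Mackenzie} J. K. Mackenzie, J. Chem. Phys. \textbf{37}, 723 (1962).
\bibitem{GHH} J. J. Gonz\'alez, P. C. Hemmer, and J. S. H{\o}ye, Chem. Phys. \textbf{3}, 228 (1974).
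\end{thebibliography}

\end{document}
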